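\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio=1:1,height=620pt,width=460pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cO}{\mathcal{O}_F}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\Nbar}{\overline{\mathrm{N}}}

\title[A short construction of non-admissible representations]
{A short construction of non-admissible irreducible mod $p$
representations of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

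\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field whose residue field $k$ has
characteristic $p>3$ and is larger than $\mathbb{F}_p$. Ghate, Le and
Sheth proved that, for every $n\geq 2$, the group $\GL_n(F)$ has an
absolutely irreducible smooth representation over $k$ which is not
admissible. We give a short and elementary proof. For $n=2$ it uses one
cycle of four weights and its Frobenius twist. For $n>2$ we induce from
the parabolic subgroup of type $(2,n-2)$, and no Hecke algebra is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $k$ of
characteristic $p$. A representation of $\GL_n(F)$ is \emph{smooth} if
every vector is fixed by an open subgroup, and it is \emph{admissible} if,
in addition, each compact open subgroup fixes only a finite-dimensional
subspace. Over an algebraically closed field of characteristic other than
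$p$, irreducible smooth representations are admissible (see \cite{Vig96}).
Abe, Henniart, Herzig and Vign\'eras asked whether this persists in
characteristic $p$ \cite[Question 1]{AHHV17}. For $\GL_2(\mathbb{Q}_p)$ it
does, by work of Barthel--Livn\'e, Breuil and Berger
\cite{BL94,Bre03,Ber12}. The first counterexamples were found by Le
\cite{Le19} and by Ghate and Sheth \cite{GS20}, for $\GL_2$ over
unramified extensions of $\mathbb{Q}_p$. The purpose of this note is to
give a short proof of the following theorem of Ghate, Le and Sheth.

\begin{theorem}[{\cite[Theorem 1.1]{GLS23}}]\label{thm:main}
Assume that $p>3$ and $k\neq\mathbb{F}_p$. For every $n\geq 2$, the group
$\GL_n(F)$ has a smooth representation over $k$ which is absolutely
irreducible and not admissible.
\end{theorem}

\noindent Our examples have trivial central character. Changing one linear
operator in the construction also recovers the failure of Schur's lemma.

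\begin{theorem}[{\cite[Theorem 1.2]{GLS23}}]\label{thm:schur}
Under the same assumptions, $\GL_2(F)$ has an irreducible smooth
representation over $k$ whose endomorphism algebra contains an algebraic
closure of $k$.
\end{theorem}

Write $|k|=p^f$. The proof in \cite{GLS23} starts from two of the cyclic
modules of \cite{She22}, each with $f$ or $2f$ weights in its socle. It
shows by a combinatorial analysis that the two socles share only one
weight, splices the modules, determines the invariants of the result, and
builds an irreducible diagram on countably many copies of it. For $n>2$ it
computes Hecke eigenvalues, arranges that all weights are regular with
respect to a Levi subgroup, and applies Herzig's comparison of compact and
parabolic induction \cite[Theorem 3.1]{Her11}. Later work builds on this
method. Le \cite{Le24} obtains irreducible representations without a
central character. Le--Singh \cite{LS26} and Huang \cite{Hua26} treat
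fields $F\neq\mathbb{Q}_p$ with residue field $\mathbb{F}_p$, which we do
not consider here. Kozio\l{} \cite{Koz26} passes to split reductive
groups, taking the examples for $\GL_2$ as input.

We keep two ideas from this literature: using infinitely many copies of
one injective representation \cite{Le19}, and letting two cycles of
weights through a common vertex move these copies in opposite directions
\cite{GLS23}. The rest is shortened in three ways. First, we use a cycle
of length four, whatever the value of $f$, through a weight fixed by
Frobenius. The second cycle is its Frobenius twist, and the branching
between the two follows from symmetry. Second, we work directly in an
injective representation and steer every weight to the common vertex along
a shortest path. Nothing has to be spliced, and it does not matter whether
the cycles meet again. Third, for $n>2$ we induce from the parabolic
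subgroup of type $(2,n-2)$. A torus eigenvector fixed by the pro-$p$
Iwahori subgroup is then supported on a single Bruhat cell, and such a
function generates the induced representation. No result of the papers
just discussed is used. Apart from the usual matrix decompositions and
generalities on smooth representations, we need only the three classical
facts (A), (B), (C) below.

\subsection*{Notation and conventions}
From now on $p>3$ and $k$ has $q=p^f$ elements, with $f>1$.
Representations and tensor products are over $k$ unless another field is
named. Absolutely irreducible means irreducible after extension of scalars
to every field $E\supseteq k$. Recall that smooth representations of a
profinite group have injective envelopes, and that a non-zero smooth
representation of a pro-$p$ group in characteristic $p$ has a non-zero
fixed vector.

Let $\cO$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Put
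$G=\PGL_2(F)$, $K=\PGL_2(\cO)$ and $\Gamma=\PGL_2(k)$. We inflate
representations from $\Gamma$ to $K$ and from $G$ to $\GL_2(F)$ without
comment. Let $B\subset\Gamma$ be the upper triangular subgroup and $U$ its
unipotent radical, and let $I$ and $I(1)$ be their preimages in $K$. Then
$I(1)$ is pro-$p$ and $I=I(1)\rtimes H$, where $H\cong k^\times$ consists
of the matrices $\diag(a,1)$ with $a$ a Teichm\"uller lift. The element
$\Pi=\left(\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right)$ of
$G$ has order two, normalizes $I(1)$, and acts on $H$ by inversion. Put
$N=I\rtimes\langle\Pi\rangle$.

Let $\alpha$ be the character
$\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\mapsto a/d$ of
$B$, viewed also as a character of $I$. Its exponents are taken in
$\mathbb{Z}/(q-1)$, and an exponent $i$ is \emph{regular} if $i\neq -i$.
For a smooth $K$-representation $V$, let $V^{(i)}$ be the subspace on
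which $I$ acts by $\alpha^i$, so that $V^{I(1)}=\bigoplus_i V^{(i)}$. The
principal series $P_i=\Ind_B^\Gamma\alpha^i$ is generated by a vector of
$P_i^{(i)}$, and evaluation at this vector identifies $\Hom_K(P_i,V)$ with
$V^{(i)}$. A \emph{weight} is an irreducible representation of $\Gamma$,
and a \emph{constituent} is a Jordan--H\"older factor.

\begin{enumerate}
\item[(A)] Every weight $L$ is absolutely irreducible, and $L^U$ is a
line. For regular $i$ there is exactly one weight $L_i$ for which $B$ acts
on this line by $\alpha^i$. The representation $P_0$ is the sum of two
weights, the trivial and the Steinberg representation, and both have a
non-zero $B$-fixed vector. See \cite[\S1]{BL94} and \cite[\S2]{BP12}.
\item[(B)] $P_i$ and $P_{-i}$ have the same constituents, with the same
multiplicities. Indeed, their Brauer characters agree: both are $q+1$ at
the identity, the sum of the lifts of $\alpha^i$ and $\alpha^{-i}$ on the
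other diagonal elements, and zero on the remaining $p$-regular classes.
\item[(C)] $G$ is the amalgam $K*_I N$. This is
\cite[I.4.1, Theorem 6]{Ser80} for the action of $G$ on the barycentric
subdivision of its tree. Thus smooth actions of $K$ and $N$ on one vector
space which agree on $I$ come from a smooth action of $G$.
\end{enumerate}

\section{The branching cycle}

The first lemma is a small part of the known structure of principal series
\cite[Theorem 2.4]{BP12}. We prove it directly.

\begin{lemma}\label{lem:constituent}
Let $r\equiv 2i \pmod{q-1}$ with $p\leq r<q-1$, and write $r=r_0+ps$ with
$0\leq r_0\leq p-1$. Suppose that $r_0\neq p-1$ and that $j=i-r_0-1$ is
regular. Then $L_j$ is a constituent of both $P_i$ and $P_{-i}$.
\end{lemma}

\begin{proof}
Let $V$ be the space of forms of degree $r$ in $k[x,y]$, on which
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$
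acts by
\[
(gQ)(x,y)=\det(g)^{-i}\,Q(ax+cy,bx+dy).
\]
Sending $Q$ to the function $g\mapsto (gQ)(0,1)=\det(g)^{-i}Q(c,d)$ gives
a $\Gamma$-map $V\to P_{-i}$. It is injective because a non-zero form of
degree $r$ cannot vanish at all $q+1$ points of $\mathbb{P}^1(k)$.

The products $Q_0(x,y)Q_1(x^p,y^p)$, where $Q_0$ and $Q_1$ are forms of
degrees $r_0$ and $s$, span a subrepresentation $V'$. It contains the
monomials $x^{r-m}y^m$ with $m\leq r_0$, but not the one with $m=r_0+1$.
The image of the latter in $V/V'$ is therefore a non-zero $B$-eigenvector,
with character $\alpha^{i-r_0-1}=\alpha^j$. By (A), any irreducible
quotient of the representation it generates is $L_j$. So $L_j$ is a
constituent of $P_{-i}$, and by (B) also of $P_i$.
\end{proof}

We make the regular exponents into a directed graph by writing
\[
i\to j\quad\text{if $L_j$ is a constituent of $P_{-i}$ and $j\neq -i$.}
\]
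Put
\[
\nu=1+p+\dots+p^{f-1},\qquad \nu_1=\nu-3,\qquad \nu_2=\nu-3p.
\]
Note that $q-1=(p-1)\nu$, that $\nu\equiv 1\pmod p$, and that
$\nu\geq p+1\geq 6$. In particular $\nu_1-\nu_2=3(p-1)$ is non-zero modulo
$q-1$.

\begin{lemma}\label{lem:cycle}
The exponents $\nu,\nu_1,\nu_2$ are regular. For $m=1,2$ there is an arrow
$\nu\to\nu_m$ and a path from $\nu_m$ back to $\nu$. Moreover, some
quotient of $P_{-\nu}$ contains $L_{\nu_1}\oplus L_{\nu_2}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:constituent} to the rows of the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
i & r & r_0 & j=i-r_0-1\\ \hline
\nu & 2\nu & 2 & \nu-3\\
3-\nu & (p-3)\nu+6 & 3 & -\nu-1\\
-\nu-1 & (p-3)\nu-2 & p-5 & 3-p-\nu\\
\nu+p-3 & 2\nu+2p-6 & p-4 & \nu
\end{array}
\]
In each row $p\leq r<(p-1)\nu$ and $0\leq r_0\leq p-2$. Hence each $i$ is
regular, and so is each $j$, being up to sign the $i$ of the cyclically
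next row. We obtain a cycle
\begin{equation}\label{eq:cycle}
\nu\ \to\ \nu-3\ \to\ -\nu-1\ \to\ 3-p-\nu\ \to\ \nu,
\end{equation}
since the sums of consecutive vertices, namely $2\nu-3$, $-4$, $2-p-2\nu$
and $3-p$, are non-zero integers of absolute value less than
$4\nu\leq q-1$.

Twisting by the automorphism of $\Gamma$ that raises matrix entries to the
$p$-th power takes $L_i$ to $L_{pi}$ and $P_i$ to $P_{pi}$. So
multiplication by $p$ is an automorphism of the graph. It fixes $\nu$ and
sends $\nu_1$ to $\nu_2$, so it carries \eqref{eq:cycle} to a cycle
beginning with $\nu\to\nu_2$. Finally, $P_{-\nu}$ is isomorphic to its own
twist, and hence so is each layer of its socle filtration. A layer
containing $L_{\nu_1}$ therefore contains $L_{\nu_2}$. These weights are
not isomorphic, so the layer contains their direct sum.
\end{proof}

\section{Representations attached to two operators}

Extending the action of $\Pi$ to an injective envelope is an idea of
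Pa\v{s}k\=unas \cite{Pas04} (see also \cite[\S9]{BP12}). In the case we
need, it can be done by a formula.

\begin{lemma}\label{lem:extend}
Let $J$ be an injective smooth $K$-representation and $M=J^{I(1)}$. Let
$X$ be a vector space, and let $\theta$ be an involution of $M\otimes X$
with $\theta h=h^{-1}\theta$ for all $h\in H$. Then the action of $K$ on
$J\otimes X$ extends, functorially in $(X,\theta)$, to a smooth action of
$G$ in which $\Pi$ acts on $M\otimes X$ by $\theta$.
\end{lemma}

\begin{proof}
For an $H$-representation $V$, let $\mathcal{C}(V)$ be the space of
locally constant functions $I(1)\to V$, with $I$ acting by
\[
(u\phi)(g)=\phi(gu),\qquad (h\phi)(g)=h\,\phi(h^{-1}gh)
\qquad(u\in I(1),\ h\in H).
\]
As $|H|$ is prime to $p$, we can fix an $H$-equivariant projection
$\mathrm{pr}\colon J\to M$. The map $J\to\mathcal{C}(M)$ sending $v$ to
$g\mapsto\mathrm{pr}(gv)$ is $I$-equivariant, and it is bijective on
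$I(1)$-invariants. Its kernel has no invariants and so vanishes. Now $J$
is injective over $I$, because restriction to $I$ has an exact left
adjoint. Hence the image has an $I$-stable complement, which again has no
invariants and vanishes.

Thus $J\otimes X\cong\mathcal{C}(M)\otimes X=\mathcal{C}(M\otimes X)$,
with $M\otimes X$ corresponding to the constant functions. The formula
$(\Pi\phi)(g)=\theta\,\phi(\Pi^{-1}g\Pi)$ extends the action of $I$ to
$N$, and (C) applies.
\end{proof}

\begin{proposition}\label{prop:main}
There are a smooth $K$-representation $J$ with $J^I=0$ and a non-zero
vector $v\in J^{I(1)}$ with the following property. Let $X$ be a vector
space with an automorphism $S$ and an endomorphism $T$. Then the action of
$K$ on $J\otimes X$ extends, functorially in $(X,S,T)$, to a smooth action
of $G$ such that, for every non-zero $G$-subrepresentation $W$, the
subspace
\[
\{x\in X: v\otimes x\in W\}
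\]
is non-zero and stable under $S$ and $T$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of regular exponents from which there is a path to
$\nu$. It contains $\nu$, $\nu_1$ and $\nu_2$. For
$i\in\Sigma\setminus\{\nu\}$, let $i\to i'$ be the first arrow of a
shortest such path. Let $J_i$ be an injective envelope of $L_i$ as a
smooth $K$-representation, and put
\[
J=\bigoplus_{i\in\Sigma}J_i,\qquad
M=J^{I(1)}=\bigoplus_{i,j}J_i^{(j)}.
\]
The dimension of $J_i^{(j)}=\Hom_K(P_j,J_i)$ is the multiplicity of $L_i$
in $P_j$. So $J^I=J^{(0)}=0$ by (A), and
$\dim J^{(j)}=\dim J^{(-j)}<\infty$ by (B).

\smallskip
\emph{Choice of vectors.} For $i\in\Sigma$ let $v_i\in J_i^{(i)}$ span
$L_i^U$, and put $v=v_\nu$. For $i\neq\nu$ choose a non-zero
$w_i\in J_{i'}^{(-i)}$, which exists because $i\to i'$. Every non-zero
subrepresentation of $J_{i'}$ contains $L_{i'}$, so
\begin{equation}\label{eq:step}
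v_{i'}\in k[K]\,w_i .
\end{equation}
By Lemma \ref{lem:cycle} and injectivity, there is a map
$P_{-\nu}\to J_{\nu_1}\oplus J_{\nu_2}$ whose image contains
$L_{\nu_1}\oplus L_{\nu_2}$. This gives non-zero vectors
$w_\nu\in J_{\nu_1}^{(-\nu)}$ and $u\in J_{\nu_2}^{(-\nu)}$ with
\begin{equation}\label{eq:branch}
v_{\nu_1},\ v_{\nu_2}\in k[K]\,(w_\nu+u).
\end{equation}
No arrow goes from $i$ to $-i$. Hence the vectors $v_i$, $w_i$
($i\in\Sigma$) and $u$ lie in pairwise different summands of
$\bigoplus_{i,j}J_i^{(j)}$. They are therefore part of a basis
$\mathcal{B}$ of $M$ consisting of $H$-eigenvectors.

\smallskip
\emph{The action of $\Pi$.} Since $J^{(j)}$ and $J^{(-j)}$ have the same
dimension, the transpositions $v_i\leftrightarrow w_i$ extend to an
involution of the set $\mathcal{B}$ which inverts eigencharacters. Let
$\theta_0$ be the resulting involution of $M\otimes X$. Define an
endomorphism $\gamma$ of $M\otimes X$ by
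\[
\gamma(w_\nu\otimes x)=w_\nu\otimes Sx+u\otimes Tx,\qquad
\gamma(e\otimes x)=e\otimes x\quad(e\in\mathcal{B},\ e\neq w_\nu).
\]
It is invertible because $S$ is, and it commutes with $H$ because $w_\nu$
and $u$ have the same eigencharacter. Lemma \ref{lem:extend}, applied to
$\theta=\gamma\theta_0\gamma^{-1}$, gives a smooth action of $G$ on
$J\otimes X$ with
\[
\Pi(v_\nu\otimes x)=w_\nu\otimes Sx+u\otimes Tx,\qquad
\Pi(v_i\otimes x)=w_i\otimes x\quad(i\neq\nu).
\]
None of our choices depends on $(X,S,T)$, so this action is functorial.

\smallskip
\emph{Subrepresentations.} Let $W\neq 0$ be a $G$-subrepresentation, and
put $Y_i=\{x\in X:v_i\otimes x\in W\}$. The space $W$ contains an
irreducible $K$-subrepresentation. By (A), every such subrepresentation of
$J\otimes X$ has the form $L_i\otimes x$. So some $Y_i$ is non-zero. For
$i\neq\nu$, applying $\Pi$ and then \eqref{eq:step} gives
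$Y_i\subseteq Y_{i'}$. Since $i'$ is closer to $\nu$ than $i$ is, we get
$Y_i\subseteq Y_\nu$ for all $i\in\Sigma$. In particular $Y_\nu\neq 0$.

Let $x\in Y_\nu$, so that $w_\nu\otimes Sx+u\otimes Tx\in W$. By
\eqref{eq:branch} there is $\xi\in k[K]$ with $\xi(w_\nu+u)=v_{\nu_1}$.
Comparing components in $J_{\nu_1}\oplus J_{\nu_2}$ shows that
$\xi w_\nu=v_{\nu_1}$ and $\xi u=0$. Applying $\xi$, we find that
$Sx\in Y_{\nu_1}\subseteq Y_\nu$. In the same way
$Tx\in Y_{\nu_2}\subseteq Y_\nu$.
\end{proof}

\begin{remark}
The assumptions $p>3$ and $f>1$ are needed only in Lemma \ref{lem:cycle}.
When $f=1$ the Frobenius twist is trivial, and there is no second cycle.
The device of conjugating $\Pi$ by an automorphism that mixes the copies
of $J$ also appears in \cite[\S4]{Hua26}.
\end{remark}

\section{Proofs of the theorems}

For $(X,S,T)$ as in Proposition \ref{prop:main}, let $\rho(X)$ be the
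$G$-subrepresentation of $J\otimes X$ generated by $v\otimes X$. Then
\begin{equation}\label{eq:invariants}
\rho(X)^I=0\qquad\text{and}\qquad v\otimes X\subseteq\rho(X)^{I(1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=2$]
Take $X=k[t]$. Let $T$ be multiplication by $t$, and let $S=1+\partial$,
where $\partial(1)=0$ and $\partial(t^m)=t^{m-1}$ for $m\geq 1$. The
operator $S$ is invertible because $\partial$ is locally nilpotent. By
\eqref{eq:invariants}, $\rho(X)$ is not admissible.

Let $E$ be any extension field of $k$. By functoriality,
$\rho(X)\otimes E=\rho(E[t])$. If $W$ is a non-zero $E[G]$-submodule, then
$Y=\{x\in E[t]:v\otimes x\in W\}$ is a non-zero $E$-subspace stable under
$\partial$ and $T$. Applying $\partial$ repeatedly shows that $Y$ contains
a non-zero constant, and applying $T$ then gives $Y=E[t]$. Hence
$W=\rho(E[t])$, and $\rho(X)$ is absolutely irreducible.
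\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
Let $\bar k$ be an algebraic closure of $k$, and list the elements of
$\bar k^\times$ as $\mu_0=1,\mu_1,\mu_2,\dots$. On $X=\bar k[t]$ take the
$\bar k$-linear operators $S=1+\partial$ and
$T\colon t^m\mapsto\mu_{m+1}\mu_m^{-1}t^{m+1}$. By functoriality, $\bar k$
acts on $\rho(X)$ by $G$-endomorphisms. A non-zero $k$-subspace of $X$
stable under $S$ and $T$ contains a constant $c\neq 0$. It then contains
$\partial^mT^mc=\mu_mc$ for all $m$, hence $\bar k$, hence
$T^m\bar k=\bar k\,t^m$ for all $m$. So it equals $X$, and Proposition
\ref{prop:main} shows that $\rho(X)$ is irreducible over $k$.
\end{proof}

Now let $n>2$. Let $E$ be an extension field of $k$, and let $\rho$ be an
irreducible smooth $E$-representation of $G$ with $\rho^I=0$. Let
$\rP\subset\GL_n(F)$ be the block upper triangular subgroup of type
$(2,n-2)$, acting on $\rho$ through its upper left block, and let $\Nbar$
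be the unipotent radical of the opposite parabolic subgroup. Consider
\[
\pi=\Ind_{\rP}^{\GL_n(F)}\rho,
\]
the space of locally constant functions $\phi\colon\GL_n(F)\to\rho$ with
$\phi(bg)=b\,\phi(g)$ for $b\in\rP$, under right translation. For a
compact open subset $C\subset\Nbar$ and $y\in\rho$, let $[C,y]\in\pi$ be
the function which equals $y$ on $C$ and vanishes outside $\rP C$. Let
$\cI\subset\GL_n(\cO)$ be the pro-$p$ group of matrices that are unipotent
upper triangular modulo $\varpi$.

\begin{lemma}\label{lem:cell}
Every non-zero subrepresentation $W$ of $\pi$ contains a function $[C,y]$,
where $C$ is a compact open subgroup of $\Nbar$ and $y\neq 0$.
\end{lemma}

\begin{proof}
The diagonal matrices with Teichm\"uller entries form an abelian group of
exponent $q-1$ which normalizes $\cI$. So $W^{\cI}\neq 0$ contains an
eigenvector $\phi$ for this group. Write its eigencharacter as
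$\psi=(\psi_1,\dots,\psi_n)$, where the $\psi_l$ are characters of
$k^\times$.

For each pair $i<j$, choose a permutation matrix $w_{ij}$ sending the
standard basis vectors $e_i,e_j$ to $e_1,e_2$. By the Iwasawa and Bruhat
decompositions, $\GL_n(F)$ is the union of the double cosets
$\rP w_{ij}\cI$. Suppose that $y=\phi(w)$ is non-zero for $w=w_{ij}$.
Since $i<j$, the group $w\cI w^{-1}$ contains $\diag(g,1,\dots,1)$ for
every $g\in\GL_2(\cO)$ that is unipotent upper triangular modulo $\varpi$.
Hence $y\in\rho^{I(1)}$. For $d=\diag(d_1,\dots,d_n)$ with Teichm\"uller
entries,
\[
\psi(d)\,y=\phi(wd)=\diag(d_i,d_j)\,y .
\]
It follows that $\psi_l=1$ for $l\neq i,j$. It also follows that
$\psi_i\psi_j=1$, because scalar matrices act trivially on $\rho$, and
that $\psi_i\neq 1$, because $\rho^I=0$. Thus
\[
\{i,j\}=\{l:\psi_l\neq 1\}.
\]
So the pair is determined by $\psi$, and $\phi$ is supported on the single
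double coset $\rP w\cI$.

The translate $w\phi$ is fixed by $\cI'=w\cI w^{-1}$, is supported on
$\rP\cI'$, and has value $y$ at the identity. The Iwahori factorization
$\cI'=(\cI'\cap\rP)(\cI'\cap\Nbar)$ shows that $w\phi=[\cI'\cap\Nbar,y]$.
\end{proof}

The next argument is of a kind familiar from the study of mod $p$
principal series; compare \cite{Vig08}.

\begin{lemma}\label{lem:generate}
If $C$ is a compact open subgroup of $\Nbar$ and $y\neq 0$, then $[C,y]$
generates $\pi$.
\end{lemma}

\begin{proof}
Let $W$ be the subrepresentation generated by $[C,y]$. For $\bar n\in\Nbar$
and for block diagonal $m\in\rP$ we have
\[
\bar n\,[C',y']=[C'\bar n^{-1},y'],\qquad m\,[C',y']=[mC'm^{-1},my'].
\]
The element $z=\diag(1,1,\varpi,\dots,\varpi)$ acts trivially on $\rho$,
and the groups $z^sCz^{-s}$, $s\geq 0$, form a basis of neighbourhoods of
the identity in $\Nbar$. Every compact open $C'\subset\Nbar$ is a finite
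disjoint union of cosets of one of them, so $[C',y]\in W$. The vectors
$y'$ such that $[C',y']\in W$ for all $C'$ therefore form a non-zero
subspace of $\rho$. By the second formula it is stable under $\GL_2(F)$,
so it is all of $\rho$.

Thus $W$ contains every element of $\pi$ supported in $\rP\Nbar$. The
translates of the open set $\rP\backslash\rP\Nbar$ cover the compact
totally disconnected space $\rP\backslash\GL_n(F)$. Refining this cover to
a finite partition into compact open sets, we write any element of $\pi$
as a sum of translates of elements supported in $\rP\Nbar$. Hence $W=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n>2$]
Let $\rho_0=\rho(k[t])$ be the representation constructed for $n=2$, and
put $\pi_0=\Ind_{\rP}^{\GL_n(F)}\rho_0$. An induced function is determined
by its restriction to $\GL_n(\cO)$, where it takes finitely many values.
So for every extension field $E$ of $k$ we have
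$\pi_0\otimes E=\Ind_{\rP}^{\GL_n(F)}(\rho_0\otimes E)$. The representation
$\rho_0\otimes E$ is irreducible, and it has no non-zero $I$-fixed vector
by \eqref{eq:invariants}. By Lemmas \ref{lem:cell} and \ref{lem:generate},
$\pi_0\otimes E$ is irreducible.

Finally, $\rP\cap\cI$ acts on $\rho_0$ through $I(1)$. So each
$y\in\rho_0^{I(1)}$ is the value at the identity of an $\cI$-fixed element
of $\pi_0$ supported on $\rP\cI$. As $\rho_0^{I(1)}$ is
infinite-dimensional, $\pi_0$ is not admissible.
\end{proof}

\begin{remark}
Lemmas \ref{lem:cell} and \ref{lem:generate} do not require $\rho$ to be
absolutely irreducible. Taking $E=k$ and inducing the representation of
Theorem \ref{thm:schur} extends that theorem to all $n\geq 2$. Results of
this type for $\GL_n(F)$ are due to Le \cite{Le24}.
\end{remark}

\end{document}
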